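\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\K{{\mathbb K}}
\def\Ok{{\mathcal O}}
\def\Per{{\mathcal P}}
\def\I{{\mathcal I}}
\def\m{{\mathfrak m}}
\def\1{\mathbf 1}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\def\ann{{\rm Ann}\,}
\def\jac{{\rm Jac}}
\def\sgn{{\rm sgn}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{preremark}{Remark}
\newtheorem{preex}{Example}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}

\numberwithin{equation}{section}

\begin{document}

\title{Residue currents and periods}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R^f$ be the Bochner-Martinelli residue current of a tuple $f$ of polynomials with integer coefficients and an isolated zero. We show that the annihilator of $R^f$ need not be defined over the algebraic numbers, so that it admits no algebraic description, and we determine exactly which numbers occur. Up to adding variables, the annihilators of the currents $gR^f$, where $g$ also has integer coefficients, are precisely the ideals of finite codimension that are defined over the field generated by the real Kontsevich-Zagier periods. The proof rests on a formula for $R^f$ along the Newton diagram of a nondegenerate tuple.
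\end{abstract}

\maketitle

\section{Introduction}
Consider a tuple $f=(f_1,\ldots,f_m)$ of holomorphic germs at $0\in\C^n$ for which the origin is an isolated common zero. When $m=n$ there is a canonical residue current, the Coleff-Herrera product, and its annihilator is the ideal $(f)$, see~\cite{DS} and~\cite{P}. Although it is defined by a limit of integrals, this current is algebraic in nature. It acts as $(2\pi i)^n$ times the Grothendieck residue, which is a rational number whenever the data are polynomials with rational coefficients. In order to treat the case $m>n$, Passare, Tsikh and Yger,~\cite{PTY}, replaced the Cauchy kernel by the Bochner-Martinelli kernel. To each $\I=\{i_1<\ldots<i_n\}\subseteq\{1,\ldots,m\}$ they attached the current
\begin{equation}\label{bm}
R^f_\I=\dbar|f|^{2\lambda}\wedge\frac{\omega_\I}{|f|^{2n}}\bigg|_{\lambda=0},
\qquad
\omega_\I=\sum_{\ell=1}^n(-1)^{\ell-1}\overline{f_{i_\ell}}\bigwedge_{q\neq\ell}\overline{df_{i_q}},
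\end{equation}
defined by analytic continuation in $\lambda$; here $|f|^2=\sum|f_i|^2$. We write $R^f$ for the vector with entries $R^f_\I$, and $\ann R^f$ for the ideal of holomorphic germs $h$ with $hR^f=0$. By~\cite{PTY} and~\cite{A} this ideal contains the integral closure of $(f)^n$ and is contained in $(f)$. It thus refines the Brian\c con-Skoda theorem,~\cite{BS}, and one would like to know what it is.

The first results suggested that $\ann R^f$ is an algebraic object as well. Wulcan,~\cite{W}, computed $R^f$ when the $f_i$ are monomials. Her formula contains certain integrals $C_B$, but only their nonvanishing matters for the annihilator, which is a monomial ideal that can be read off from the Newton diagram. Jonsson and Wulcan,~\cite{JW}, showed for general $f$ that the Rees valuations of $(f)$ decide which entries $R^f_\I$ are nonzero, and that $\ann R^f=(f)$ exactly when $(f)$ is a complete intersection ideal. They asked whether $\ann R^f$ depends only on $(f)$,~\cite[Question~D]{JW}, and raised the problem of understanding the resulting ideal algebraically. The currents of Andersson and Wulcan,~\cite{AW}, avoid this problem, since their annihilator is $(f)$ itself, but they require a free resolution and not just the generators.

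We will show that there is no algebraic description of $\ann R^f$, and determine the exact extent of the failure. The phenomenon is visible already for
\[
f=(z^3+w^4,\ zw^2,\ z^2w)
\]
in $\C^2$. As we will see in Example~\ref{plane},
\begin{equation}\label{first}
z^3w+t\,w^5\in\ann R^f\quad\text{if and only if}\quad t=\frac43-\frac{4\pi}{9\sqrt3}.
\end{equation}
Moreover $t$ changes when the last generator is multiplied by a positive constant, so the answer to Question~D is negative.

Let $\K$ be the field generated by the real periods of Kontsevich and Zagier,~\cite{KZ}. Our main result, Theorem~\ref{main}, says that an ideal of finite codimension is, after adding variables, the annihilator of a current $gR^f$ where $f$ and $g$ have integer coefficients, if and only if it is defined over $\K$. In particular, the numbers that can play the role of $t$ in~\eqref{first} are precisely the elements of $\K$. For complete intersections and for monomials one gets only $\Q$.

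That no other numbers occur follows easily from a theorem of Belkale and Brosnan,~\cite{BB}. The substance is the converse, which takes three steps. In Section~\ref{newtonproof} we compute $R^f$ along the Newton diagram of an arbitrary nondegenerate tuple. In Section~\ref{toric} we deduce from a theorem of Ayoub,~\cite{Ay}, that integrals of the type $C_B$ span all real periods, up to powers of $\pi$. In Section~\ref{mainproof} we make these integrals visible in the annihilator, by letting many facets of a Newton diagram share the same $n$ generators. That one index set can be essential for several Rees valuations was observed in~\cite{JW}.

\section{Preliminaries and notation}\label{prel}
We let $\Ok_n$ be the ring of holomorphic germs at $0\in\C^n$ and $\m$ its maximal ideal. All tuples $f$ are assumed to have an isolated zero at the origin. We write $\1=(1,\ldots,1)$, so that $z^\1=z_1\cdots z_n$, and $\jac_\I$ for the Jacobian determinant of $f_{i_1},\ldots,f_{i_n}$. By~\cite{PTY}, see also~\cite[Section~1]{JW}, the analytic continuation in~\eqref{bm} exists for $\Re\lambda>-\epsilon$, and the coefficient of $R^f_\I$ is a finite linear combination of holomorphic derivatives of the Dirac measure at $0$. The analogous currents with $|\I|\neq n$ vanish.

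\begin{lma}\label{mellin}
Let $\varphi\in\Ok_n$ and let $\Delta$ be a small polydisc centered at $0$. The function
\begin{equation}\label{zeta}
\lambda\mapsto\frac{\lambda}{\pi^n}\int_\Delta\varphi\,\overline{\jac_\I}\,|f|^{2\lambda-2n}\,dV
\end{equation}
extends holomorphically to $\Re\lambda>-\epsilon$. If $\rho_\I(\varphi)$ denotes its value at $0$, then $R^f_\I.(\varphi\,dz)=\pm(2\pi i)^n\rho_\I(\varphi)$, where the sign depends only on $n$.
\end{lma}
\begin{proof}
Take a cutoff function $\chi$ with support in $\Delta$ that equals $1$ near $0$. For large $\Re\lambda$ we have
$|f|^{-2n}\dbar|f|^{2\lambda}=\frac{\lambda}{\lambda-n}\dbar|f|^{2\lambda-2n}$, and so by Stokes' theorem
\[
\int\dbar|f|^{2\lambda}\wedge\frac{\omega_\I}{|f|^{2n}}\wedge\chi\varphi\,dz
=\frac{\lambda}{n-\lambda}\int|f|^{2\lambda-2n}\,\dbar(\chi\omega_\I)\wedge\varphi\,dz .
\]
Now $\dbar\omega_\I\wedge dz=\pm n(2i)^n\overline{\jac_\I}\,dV$. The integral that contains $\dbar\chi$ is entire in $\lambda$, and so is the error made by replacing $\chi$ with the characteristic function of $\Delta$. The lemma follows.
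\end{proof}

Consequently
\begin{equation}\label{test}
h\in\ann R^f\iff\rho_\I(\varphi h)=0\ \text{ for all $\I$ and all monomials $\varphi$}.
\end{equation}
We will need to know what happens when a variable is added.

\begin{lma}\label{suspension}
Let $f'=(f(z),u^L)$, where $u$ is a new variable and $L\geq1$. Then $\sum_l h_l(z)u^l$ belongs to $\ann R^{f'}$ if and only if $h_0,\ldots,h_{L-1}\in\ann R^f$.
\end{lma}
\begin{proof}
Only the index sets $\I'=\I\cup\{m+1\}$ can have a nonzero Jacobian, namely $Lu^{L-1}\jac_\I$. Insert $\varphi=\sum\varphi_l(z)u^l$ in~\eqref{zeta} and integrate first over $|u|<r$. By rotational symmetry only $l=L-1$ contributes, and
\[
\int_{|u|<r}L|u|^{2L-2}\big(|f|^2+|u|^{2L}\big)^{\lambda-n-1}dV
=\pi\,\frac{|f|^{2\lambda-2n}-(|f|^2+r^{2L})^{\lambda-n}}{n-\lambda}.
\]
Thus $\rho_{\I'}(\varphi)=\rho_\I(\varphi_{L-1})/n$, and we conclude by~\eqref{test}.
\end{proof}

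A \emph{real period} is the value of an absolutely convergent integral of a rational function with rational coefficients over a subset of some $\R^k$ that is given by polynomial inequalities with rational coefficients,~\cite{KZ}. The real periods form a $\Q$-algebra $\Per$. It contains the real algebraic numbers, $\pi$, $\log 2$ and $\zeta(3)$, for instance. We let $\K\subset\R$ be its field of fractions. A subspace of $\C^N$ is \emph{defined over} $\K$ if it is given by linear equations with coefficients in $\K$, and an ideal in $\Ok_n$ is defined over $\K$ if it is generated by polynomials with coefficients in $\K$.

We will use two known results about periods. The first is a special case of~\cite[Theorem~1.8]{BB}.

\begin{thm}[Belkale-Brosnan]\label{bb}
Let $D\subset\R^k$ be a compact semialgebraic set defined over $\Q$, and let $p,q\in\Q[x]$ with $p\geq0$ on $D$. Then $s\mapsto\int_Dp^sq\,dx$ has a meromorphic continuation, whose Laurent coefficients at any integer belong to $\Per[1/\pi]$.
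\end{thm}

The second is the surjectivity part of~\cite[Proposition~11]{Ay}. That the definition of periods used there agrees with the one above is shown in~\cite[Chapter~12]{HM}.

\begin{thm}[Ayoub]\label{ayoub}
For each $\varpi\in\Per$ there are $N\geq0$, $k\geq1$, and a function $G$, holomorphic near the closed unit polydisc in $\C^k$ and algebraic over $\Q(t_1,\ldots,t_k)$, such that $(2\pi i)^N\varpi=\int_{[0,1]^k}G\,dt$.
\end{thm}

\begin{lma}\label{upper}
If $f$ and $\varphi$ are polynomials with rational coefficients, then $\rho_\I(\varphi)\in\Per[1/\pi]$.
\end{lma}
\begin{proof}
Choose $\Delta$ with rational radii. The map $z\mapsto\bar z$ preserves $\Delta$ and $|f|$, and conjugates $\varphi\,\overline{\jac_\I}$. In~\eqref{zeta} we can therefore replace $\varphi\,\overline{\jac_\I}$ by its real part $q$, which is a polynomial in $\Re z$ and $\Im z$ with rational coefficients. Then $\pi^n\rho_\I(\varphi)$ is the residue at $s=-n$ of the function in Theorem~\ref{bb}, with $p=|f|^2$.
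\end{proof}

\section{Main results}\label{results}
If $g\in\Ok_n$, the annihilator of $gR^f$ is the colon ideal $\ann R^f:g$. Suppose that $f$ and $g$ have integer coefficients. If $m=n$ or if $f$ consists of monomials, then this ideal is defined over $\Q$, by the duality theorem and by~\cite{W}, respectively. In general we have the following.

\begin{thm}\label{main}
Let $J\subset\Ok_s$ be a proper ideal of finite codimension, in the variables $u=(u_1,\ldots,u_s)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $J$ is defined over $\K$.
\item[(ii)] There are further variables $z=(z_1,\ldots,z_n)$, a tuple $f$ in $\Z[u,z]$ with an isolated zero at the origin, and $g\in\Z[u,z]$, such that
\[
\ann(gR^f)=(J,z_1,\ldots,z_n).
\]
\end{enumerate}
\end{thm}

We will deduce this from a statement about linear sections of $\ann R^f$.

\begin{thm}\label{linear}
A subspace $W\subseteq\C^N$ is defined over $\K$ if and only if there are $n$, a tuple $f$ in $\Z[z_1,\ldots,z_n]$ with an isolated zero at the origin, and $g_1,\ldots,g_N\in\Z[z]$, such that
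\begin{equation}\label{section}
W=\{t\in\C^N:\ t_1g_1+\ldots+t_Ng_N\in\ann R^f\}.
\end{equation}
In that case one can also arrange that $\m g_i\subseteq\ann R^f$ for all $i$.
\end{thm}

When $W$ is the line through $(1,t)$ this reads as follows.

\begin{cor}\label{numbers}
A complex number $t$ belongs to $\K$ if and only if there are $f$, $g$ and $h$ with integer coefficients such that $h\notin\ann R^f$ and $g+th\in\ann R^f$.
\end{cor}

Integral closures, colon ideals, multiplier ideals and cores all commute with the automorphisms of the field $\C$. An ideal of finite codimension that is obtained from an integer tuple by operations with this property is defined over $\Q$. Thus no such construction produces $\ann R^f$.

We turn to the formula behind these results. Let $f$ be a tuple of polynomials, let $A\subset\Z_+^n$ be the set of all exponents that occur in $f$, and let $\Gamma^+$ be the Newton polyhedron, that is, the convex hull of $A+\R_+^n$. Since the origin is an isolated zero, $0\notin A$ and $A$ meets all the axes. We say that $f$ is \emph{nondegenerate}, compare~\cite{S}, if for some $c>0$
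\begin{equation}\label{nondeg}
|f(z)|\geq cM(z)\ \text{ near } 0,\quad\text{where } M(z)=\max_{a\in A}|z^a|.
\end{equation}
Let $F$ be a compact facet of $\Gamma^+$ and let $\nu$ be its normal, scaled so that $\nu\cdot a=1$ on $F$. The entries of $\nu$ are positive. We write $x\in\R^n$ as $s\nu+y$ with $y\in\nu^\perp$, and normalize the Lebesgue measure on $\nu^\perp$ so that $dx=ds\,dy$. If $p$ is a polynomial and $E\subset\R^n$, we let $p_E$ be the sum of the terms of $p$ with exponents in $E$. Finally we put
\begin{equation}\label{product}
\langle h,g\rangle_F=\frac1{2\pi^n}\int_{\nu^\perp}\int_{[0,2\pi]^n}
\frac{(z^\1h)_{nF}\,\overline{(z^\1g)_{nF}}}{|f_F|^{2n}}\,d\theta\,dy,
\end{equation}
where the integrand is evaluated at $z_j=e^{-y_j+i\theta_j}$.

\begin{thm}\label{newton}
Let $f$ be nondegenerate and let $h$ be a polynomial such that all exponents of $z^\1h$ lie in $n\Gamma^+$. Then for all $\I$ and all $\varphi\in\Ok_n$,
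\[
\rho_\I(\varphi h)=\varphi(0)\sum_F\langle h,\jac_\I\rangle_F,
\]
where $F$ runs through the compact facets of $\Gamma^+$ and the integrals converge absolutely. In particular $\m h\subseteq\ann R^f$, and $h\in\ann R^f$ if and only if the sum vanishes for each $\I$.
\end{thm}

\begin{remark}
Let $V$ be spanned by the monomials $z^{\gamma-\1}$ with $\gamma$ in the relative interior of some $nF$. Then $\sum_F\langle\cdot,\cdot\rangle_F$ is an inner product on $V$, and by Theorem~\ref{newton}, $V\cap\ann R^f$ is the orthogonal complement of the Jacobians, truncated to $V$. So the dimension of this space is determined algebraically, while its position depends on the integrals~\eqref{product}. In the setting of~\cite{W}, distinct monomials are orthogonal and the Jacobians are monomials. This is why the integrals drop out there.
\end{remark}

The following special case contains the integrals $C_B$ of~\cite{W}, written in affinely invariant form.

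\begin{cor}\label{facet}
Let $f$ be nondegenerate and let $F$ be a compact facet. Suppose that the nonzero entries of $f_F$ are monomials $c_iz^{a_i}$, $i\in\Lambda$, with real $c_i$. Let $\gamma$ be a lattice point in the relative interior of $nF$. Then $\rho_\I(z^{\gamma-\1})=0$ unless $\I\subseteq\Lambda$ and the vectors $a_i$, $i\in\I$, are linearly independent with sum $\gamma$. In that case
\begin{equation}\label{euler}
\rho_\I(z^{\gamma-\1})=\sgn\det(a_{i_1},\ldots,a_{i_n})\prod_{i\in\I}c_i
\int_{\R_+^{n-1}}\frac{dv}{\big(\sum_{i\in\Lambda}c_i^2v^{\kappa_i}\big)^n},
\end{equation}
where $\kappa_i\in\Q^{n-1}$ is given by $a_i-a_{i_n}=\sum_{\ell<n}\kappa_{i\ell}(a_{i_\ell}-a_{i_n})$.
\end{cor}
\begin{proof}
Only the facet $F$ contributes in Theorem~\ref{newton}. We have $(z^\1\jac_\I)_{nF}=0$ unless $\I\subseteq\Lambda$. If $\I\subseteq\Lambda$, it equals $\det B\prod_{i\in\I}c_iz^{a_i}$, where $B=(a_{i_1},\ldots,a_{i_n})$. Since $|f_F|$ does not depend on $\theta$, the integral over $\theta$ vanishes unless $\gamma=\sum_{i\in\I}a_i$, and then
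\[
\rho_\I(z^{\gamma-\1})=2^{n-1}\det B\prod_{i\in\I}c_i
\int_{\nu^\perp}\frac{e^{-2\gamma\cdot y}\,dy}{\big(\sum_{i\in\Lambda}c_i^2e^{-2a_i\cdot y}\big)^n}.
\]
Suppose that $\det B\neq0$ and put $\xi_\ell=2(a_{i_\ell}-a_{i_n})\cdot x$ for $\ell<n$. These functions depend only on $y$. The map $x\mapsto(\xi,a_{i_n}\cdot x)$ has determinant $2^{n-1}\det B$, and $a_{i_n}\cdot x=s+a_{i_n}\cdot y$, so $d\xi=2^{n-1}|\det B|\,dy$. The substitution $v_\ell=e^{-\xi_\ell}$ now gives~\eqref{euler}.
\end{proof}

\begin{ex}\label{plane}
Let $f=(z^3+w^4,\,zw^2,\,cz^2w)$ with $c>0$. This is a minimal set of generators of an ideal that does not depend on $c$. We have $|z^3||w^4|=|z||zw^2|^2\leq|z|M^2$. Hence, if one of the two terms of $f_1$ has modulus $M$, the other is much smaller, and so $f$ is nondegenerate. There are two compact facets, $F$ from $(3,0)$ to $(1,2)$ and $F'$ from $(1,2)$ to $(0,4)$, and
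\[
f_F=(z^3,zw^2,cz^2w),\qquad f_{F'}=(w^4,zw^2,0).
\]
We apply Corollary~\ref{facet} with $\gamma=(4,2)$ and with $\gamma=(1,6)$. In both cases only $\I=\{1,2\}$ contributes, and
\[
\rho_\I(z^3w)=T(c):=\int_0^\infty\frac{dv}{(1+c^2\sqrt v+v)^2},\qquad
\rho_\I(w^5)=-\int_0^\infty\frac{dv}{(1+v)^2}=-1.
\]
Thus $z^3w+tw^5\in\ann R^f$ exactly when $t=T(c)$. Since $T$ is strictly decreasing, different $c$ give different annihilators. Differentiating the identity $\int_0^\infty(1+2r\cos\vartheta+r^2)^{-1}dr=\vartheta/\sin\vartheta$ we find
\[
T(c)=\frac{1-\vartheta\cot\vartheta}{\sin^2\vartheta}\quad\text{if } c^2=2\cos\vartheta,\quad 0<\vartheta<\frac\pi2,
\]
and $\vartheta=\pi/3$ gives~\eqref{first}. As $c\to0$, the element $z^3w+T(c)w^5$ tends to $wf_1$, in agreement with the duality theorem for $(f_1,f_2)$.
\end{ex}

\begin{ex}
The transcendence in Theorem~\ref{main} cannot be removed by a change of coordinates. Let $J\subset\Ok_2$ be generated by $\m^5$ and the quartic $u_1u_2(u_1-u_2)(u_1-\pi u_2)$. The algebra $\Ok_2/J$ determines the quartic up to linear equivalence, and hence determines the cross ratio $\pi$ up to finitely many choices. So there are integer polynomials $f$ and $g$ for which the quotient by $\ann(gR^f)$ is not even isomorphic to an algebra defined over $\overline\Q$.
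\end{ex}

\section{Proof of Theorem~\ref{newton}}\label{newtonproof}
The leading pole of an integral such as~\eqref{zeta} is usually computed on a toric variety, following Varchenko,~\cite{V}; see~\cite{DNS} and~\cite{W}. Under our assumption on $h$ the integral turns out to converge for $\Re\lambda>0$, and dominated convergence is enough.

We may assume that $\Delta$ is contained in the unit polydisc and that~\eqref{nondeg} holds in $\Delta$. Put $z_j=e^{-x_j+i\theta_j}$. Then $x$ runs through a translate $X\subseteq\R_+^n$ of $\R_+^n$, and
\[
dV=|z^\1|^2\,dx\,d\theta,\qquad M(z)=e^{-\eta(x)},\quad\text{where }\eta(x)=\min_{a\in A}a\cdot x .
\]
Let $\Phi=z^\1h$. By assumption $|\Phi|\leq CM^n$ in $\Delta$. Since $z^\1\jac_\I$ is the determinant of the matrix $(z_j\partial f_{i_\ell}/\partial z_j)$, multilinearity gives
\begin{equation}\label{expansion}
z^\1\jac_\I=\sum_Bc_Bz^{\alpha^B},\qquad\alpha^B=b_1+\ldots+b_n,
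\end{equation}
where $B=(b_1,\ldots,b_n)$ runs through the linearly independent $n$-tuples in $A$ and the $c_B$ are constants. Hence~\eqref{zeta}, with $\varphi h$ in place of $\varphi$, equals $\pi^{-n}\sum_B\overline{c_B}\,\lambda Z_B(\lambda)$, where
\[
Z_B(\lambda)=\int_X\int_{[0,2\pi]^n}G_B\,|f|^{2\lambda}\,d\theta\,dx,\qquad
G_B=\frac{\varphi\,\Phi\,\overline{z^{\alpha^B}}}{|f|^{2n}}.
\]
By~\eqref{nondeg},
\[
|G_B|\leq Ce^{-\psi(x)},\qquad\psi(x)=\sum_{\ell=1}^n\big(b_\ell\cdot x-\eta(x)\big),
\]
and each term of $\psi$ is nonnegative.

Suppose that $\psi(x)=0$ for some nonzero $x\in\R_+^n$. Then $b_\ell\cdot x=\eta(x)$ for all $\ell$. As $B$ is a basis, $\eta(x)\neq0$, and since $A$ meets all the axes, all entries of $x$ are positive. It follows that $B$ lies in a compact facet with normal direction $x$. Thus, if $B$ is not contained in a compact facet, then $\psi(x)\geq c|x|$ on $\R_+^n$. In that case $Z_B$ converges for $\Re\lambda\geq0$, and $\lambda Z_B(\lambda)\to0$ as $\lambda\downarrow0$.

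Now suppose that $B$ lies in the compact facet $F$ with normal $\nu$, and write $x=s\nu+y$. Note that $s\geq0$ in $X$. We have
\[
\psi(x)\geq\max_\ell b_\ell\cdot x-\min_\ell b_\ell\cdot x\geq c|y|,
\]
because the middle expression is a seminorm with kernel $\R\nu$. Moreover $\eta(x)\geq s-C|y|$, since $a\cdot\nu\geq1$ for all $a\in A$. As $|f|\leq CM$, we get
\begin{equation}\label{majorant}
|G_B|\,|f|^{2\lambda}\leq Ce^{-c|y|/2}e^{-2\lambda s}
\end{equation}
in $X$, uniformly for small $\lambda>0$. In particular $Z_B$ converges for $\Re\lambda>0$. So in this half-plane the continuation in Lemma~\ref{mellin} is given by the integral itself, and it remains to find the limit of $\lambda Z_B(\lambda)$ as $\lambda\downarrow0$.

Substitute $s=\sigma/\lambda$, so that $\lambda\,dx=d\sigma\,dy$. Fix $\sigma>0$, $y$ and $\theta$, and let $\zeta_j=e^{-y_j+i\theta_j}$. Since $\nu$ has positive entries, $x\in X$ for small $\lambda$, and $z\to0$ as $\lambda\downarrow0$. Furthermore
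\[
e^sf(z)\to f_F(\zeta),\qquad e^{ns}\Phi(z)\to\Phi_{nF}(\zeta),\qquad e^{ns}z^{\alpha^B}=\zeta^{\alpha^B}.
\]
By~\eqref{nondeg}, $|f_F(\zeta)|\geq c|\zeta^{b_1}|>0$, and therefore $|f(z)|^{2\lambda}\to e^{-2\sigma}$. The right hand side of~\eqref{majorant} is an integrable function of $(\sigma,y,\theta)$ that does not depend on $\lambda$. Hence
\[
\lim_{\lambda\downarrow0}\lambda Z_B(\lambda)=\frac{\varphi(0)}2\int_{\nu^\perp}\int_{[0,2\pi]^n}
\frac{\Phi_{nF}(\zeta)\,\overline{\zeta^{\alpha^B}}}{|f_F(\zeta)|^{2n}}\,d\theta\,dy,
\]
with an absolutely convergent integral. Finally $\alpha^B\in nF$ if and only if $B\subset F$, so the terms of~\eqref{expansion} with $B\subset F$ add up to $(z^\1\jac_\I)_{nF}$. Summing over $B$ we obtain the formula in the theorem. The last statement follows from~\eqref{test}. \qed

\section{Periods as toric integrals}\label{toric}
The integrals~\eqref{euler} are Mellin transforms of the kind studied in~\cite{NP}, but they are very special ones. The denominator has positive coefficients, its exponent is tied to the dimension, and the numerator is $1$. In this section we show that they nevertheless account for all periods.

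\begin{lma}\label{cube}
For each $\varpi\in\Per$ there are $N\geq0$, $k\geq1$ and $P,Q\in\Q[t_1,\ldots,t_k]$, with $P>0$ on $[0,1]^k$, such that
\begin{equation}\label{rational}
\pi^N\varpi=\int_{[0,1]^k}\frac QP\,dt .
\end{equation}
For finitely many $\varpi$ one can use the same $N$ and $k$.
\end{lma}
\begin{proof}
Let $G$ be as in Theorem~\ref{ayoub}, and holomorphic in an open polydisc $\Omega\supset[0,1]^k$. We claim that near each $t^0\in\Omega$ there are a holomorphic function $\tau(t)$ and polynomials $E,U,V\in\Q[t,\tau]$ such that
\begin{equation}\label{etale}
E(t,\tau(t))=0,\qquad G(t)=\frac{U(t,\tau(t))}{V(t,\tau(t))},
\end{equation}
and such that $V$ and $\partial E/\partial\tau$ do not vanish at $(t^0,\tau(t^0))$.

This follows by an argument of Artin and Mazur,~\cite{AM}. Let $Y$ be the normalization of the affine $k$-space over $\Q$ in the field $\Q(t,G)$. The regular functions on $Y$ are meromorphic in $\Omega$ and integral over $\Q[t]$, and hence holomorphic. They define a holomorphic section $\iota:\Omega\to Y(\C)$ of the projection to $\C^k$. The analytic space $Y(\C)$ is normal, and thus locally irreducible, of dimension $k$. Since $\iota(\Omega)$ is a $k$-dimensional analytic subset of the preimage of $\Omega$, it is open. So the projection is \'etale at $\iota(t^0)$. The rational function $G$ on $Y$ is holomorphic near this point and therefore regular there. The claim now follows from the local structure theorem for \'etale morphisms,~\cite[Theorem~I.3.14]{M}.

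Choose a small closed square $S\subset\C$, with vertices in $\Q(i)$ and with $\tau(t^0)$ in its interior, on which $V(t^0,\cdot)$ has no zero and $E(t^0,\cdot)$ has no zero but $\tau(t^0)$. By~\eqref{etale} and the residue theorem,
\[
2\pi i\,G(t)=\int_{\partial S}\frac UV\,\frac{\partial E/\partial\tau}{E}\,d\tau
\]
for $t$ near $t^0$, and $VE\neq0$ on the contour. By compactness we can cut $[0,1]^k$ into congruent closed cubes, on each of which a formula of this kind holds. Parametrize the product of each small cube and each side of its square affinely by $[0,1]^{k+1}$, and add the integrands. We obtain
\[
(2\pi i)^{N+1}\varpi=\int_{[0,1]^{k+1}}\frac{Q_1}{P_1}\,dt,
\]
where $P_1$ and $Q_1$ have coefficients in $\Q(i)$ and $P_1$ has no zeros on the closed cube. Multiply $P_1$ and $Q_1$ by the polynomial whose coefficients are conjugate to those of $P_1$, divide by $(2i)^{N+1}$, and take real parts. This gives~\eqref{rational}.

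We can increase $k$ by adding variables on which nothing depends. We can increase $N$ by multiplying the integrand by $4/(1+t^2)$, where $t$ is a new variable. This proves the last statement.
\end{proof}

Let us call $(p,b)$ a \emph{positive pair} in $k$ variables if
\[
p(x)=\sum_{\beta\in\{0,\ldots,d\}^k}p_\beta x^\beta
\]
for some $d$, where all $p_\beta$ are positive rational numbers, and $b\in\{0,\ldots,d\}^k$. For such a pair we put
\[
C(p,b)=\frac1{(2k)!}\int_{\R_+^k}\frac{p_bx^b}{p(x)}\prod_{j=1}^k\frac{dx_j}{(1+x_j)^2}.
\]

\begin{lma}\label{bernstein}
The integral in~\eqref{rational} is a linear combination with rational coefficients of numbers $C(p,b)$, for positive pairs in $k$ variables.
\end{lma}
\begin{proof}
For large $d$ we expand $P$ and $Q$ in the Bernstein basis,
\[
P=\sum_\beta p_\beta\,t^\beta(\1-t)^{d\1-\beta},\qquad Q=\sum_\beta q_\beta\,t^\beta(\1-t)^{d\1-\beta},
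\]
where $\beta\in\{0,\ldots,d\}^k$ and the coefficients are rational. It is classical, and easily checked on monomials, that $p_\beta/\prod_j\binom d{\beta_j}=P(\beta/d)+O(1/d)$ uniformly in $\beta$. So all $p_\beta$ are positive if $d$ is large enough. The substitution $t_j=x_j/(1+x_j)$ turns the integral into $(2k)!\sum_b(q_b/p_b)\,C(p,b)$.
\end{proof}

Next we bring $C(p,b)$ into the form~\eqref{euler} by a version of the Cayley trick, compare~\cite{GKZ}. Property~(b) below will ensure that a single entry of $R^f$ sees the monomial we are interested in.

\begin{lma}\label{cayley}
Let $(p,b)$ be a positive pair in $k$ variables and let $n=2k+1$. There are $\mu\geq n$, vectors $e_1,\ldots,e_\mu\in\Z^{n-1}$, not necessarily distinct, and positive rational numbers $c_1,\ldots,c_\mu$, such that
\begin{enumerate}
\item[(a)] $e_1,\ldots,e_{n-1}$ is the standard basis, $e_n=0$, and $c_1=\ldots=c_n=1$;
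\item[(b)] $\{1,\ldots,n\}$ is the only set of $n$ indices $l$ for which $\sum e_l=\1$;
\item[(c)] $\displaystyle\int_{\R_+^{n-1}}\Big(\sum_{l=1}^\mu c_l^2v^{e_l}\Big)^{-n}dv=C(p,b)$.
\end{enumerate}
\end{lma}
\begin{proof}
Put $x_j=v_{k+j}/v_j$ for $1\leq j\leq k$, and consider the Laurent polynomial
\[
H(v)=v_1+\ldots+v_{2k}+\frac{p(x)}{p_bx^b}=v_1+\ldots+v_{2k}+1+\sum_{\beta\neq b}\frac{p_\beta}{p_b}\,v^{(b-\beta,\,\beta-b)}.
\]
Write each $p_\beta/p_b$ as a sum of squares of positive rational numbers, and split the corresponding term accordingly. Then $H=\sum c_l^2v^{e_l}$ and~(a) holds.

The sum of the coordinates number $j$ and $k+j$ of $e_l$ equals $1$ if $l=j$ or $l=k+j$, and $0$ for all other $l$. Hence a set as in~(b) contains $1,\ldots,2k$. Its remaining index satisfies $e_l=0$, and this holds only for $l=n$.

To prove~(c), use $v_1,\ldots,v_k$ and $x$ as coordinates. Then $dv=\prod_{j\leq k}v_j\,dv_j\,dx_j$ and $H=a+\sum_{j\leq k}(1+x_j)v_j$, where $a=p(x)/(p_bx^b)$. By Dirichlet's integral,
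\[
\int_{\R_+^k}\frac{\prod_jv_j\,dv_j}{\big(a+\sum_j(1+x_j)v_j\big)^{2k+1}}=\frac1{(2k)!\,a\prod_j(1+x_j)^2},
\]
and it remains to integrate over $x$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{linear}}\label{mainproof}
We now imitate Example~\ref{plane}, with an arbitrary number of facets.

\begin{prop}\label{gluing}
Let $(p_j,b_j)$, $1\leq j\leq q$, be positive pairs in $k$ variables, let $n=2k+1$, and let $S_1,\ldots,S_r$ be a partition of $\{1,\ldots,q\}$ into nonempty sets. There are a nondegenerate tuple $f$ in $\Q[z_1,\ldots,z_n]$ and monomials $h_1,\ldots,h_q$, with coefficients $\pm1$, such that $\m h_j\subseteq\ann R^f$ for all $j$, and such that for $t\in\C^q$
\[
\sum_jt_jh_j\in\ann R^f\iff\sum_{j\in S_\sigma}t_j\,C(p_j,b_j)=0\ \text{ for }\sigma=1,\ldots,r .
\]
\end{prop}
\begin{proof}
Let $e_{jl}$ and $c_{jl}$, $1\leq l\leq\mu_j$, be the data given by Lemma~\ref{cayley} for $(p_j,b_j)$. We begin by placing these configurations on different facets of one Newton polyhedron.

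Let $\nu_j=(1,\ldots,1,j)\in\R^n$, and let $\Gamma_0$ be the Minkowski sum of the polyhedra $\{x\in\R_+^n:\nu_j\cdot x\geq1\}$, $1\leq j\leq q$. It has rational vertices, among them one on each axis, and it does not contain $0$. The face $G_j$ of $\Gamma_0$ on which $\nu_j\cdot x$ takes its minimum $m_j>0$ contains a translate of an $(n-1)$-simplex. Thus $G_1,\ldots,G_q$ are distinct compact facets. Choose rational affine isomorphisms $T_j$ from $\R^{n-1}$ onto the hyperplane spanned by $G_j$, such that all points $T_j(e_{jl})$ lie in the relative interior of $G_j$. For a small rational $\delta>0$ put
\[
a_{jl}=(1-\delta)\,T_j(e_{jl}).
\]
The midpoint of two points from the relative interiors of distinct facets is an interior point of $\Gamma_0$. We can therefore choose $\delta$ so small that
\begin{equation}\label{midpoint}
\tfrac12(a_{jl}+a_{j'l'})\ \text{ lies in the interior of $\Gamma_0$ whenever } j\neq j'.
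\end{equation}
After dilating the whole configuration by a positive integer, we may assume that the $a_{jl}$ and the vertices of $\Gamma_0$ belong to $\Z_+^n$.

Let $f$ consist of the following polynomials:
\begin{align}
&f_{(\sigma-1)n+l}=\sum_{j\in S_\sigma}z^{a_{jl}},&&1\leq\sigma\leq r,\quad1\leq l\leq n,\label{shared}\\
&c_{jl}\,z^{a_{jl}},&&1\leq j\leq q,\quad n<l\leq\mu_j,\notag\\
&z^a,&&a\text{ a vertex of }\Gamma_0.\notag
\end{align}
The last group contains a power of each variable, so the origin is the only common zero. The Newton polyhedron $\Gamma^+$ of $f$ contains $\Gamma_0$.

Let us check that $f$ is nondegenerate. By~\eqref{midpoint} there is $\varepsilon>0$ such that $a_{jl}+a_{j'l'}\in(2+\varepsilon)\Gamma^+$ whenever $j\neq j'$. Hence
\[
|z^{a_{jl}}|\,|z^{a_{j'l'}}|\leq M(z)^{2+\varepsilon},\qquad j\neq j',
\]
in the unit polydisc. Take $z\neq0$ close to the origin. If the maximum $M(z)$ is attained by an exponent of one of the monomial entries in the last two groups, then~\eqref{nondeg} is clear. Otherwise $M(z)=|z^{a_{jl}}|$ for some $l\leq n$. The other terms of the corresponding sum~\eqref{shared} then have modulus at most $M(z)^{1+\varepsilon}$, so the sum has modulus at least $M(z)/2$.

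We have $\nu_j\cdot a_{jl}=(1-\delta)m_j$. On the other hand $\nu_j\cdot a>(1-\delta)m_j$ if $a$ is a vertex of $\Gamma_0$, or if $a=a_{j'l}$ with $j'\neq j$. Thus the convex hull $F_j$ of $a_{j1},\ldots,a_{j\mu_j}$ is a compact facet of $\Gamma^+$, and the nonzero entries of $f_{F_j}$ are the monomials $c_{jl}z^{a_{jl}}$, one for each $l=1,\ldots,\mu_j$. If $j\in S_\sigma$, those with $l\leq n$ occupy the positions
\[
\I_\sigma=\{(\sigma-1)n+1,\ldots,\sigma n\}.
\]

Let $\gamma_j=a_{j1}+\ldots+a_{jn}$. Since $\gamma_j/n$ is the barycenter of an $(n-1)$-simplex in $F_j$, the point $\gamma_j$ lies in the relative interior of $nF_j$, and Corollary~\ref{facet} applies. The map $e_{jl}\mapsto a_{jl}$ is the restriction of an injective affine map. So by Lemma~\ref{cayley}(b), $\I_\sigma$ is the only index set whose exponents on $F_j$ add up to $\gamma_j$. By~(a), the vectors $\kappa$ in~\eqref{euler} are the $e_{jl}$. Put
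\[
h_j=\sgn\det(a_{j1},\ldots,a_{jn})\,z^{\gamma_j-\1}.
\]
Then Theorem~\ref{newton}, Corollary~\ref{facet} and~(c) give, for $j\in S_\sigma$ and $\varphi\in\Ok_n$,
\begin{equation}\label{values}
\rho_\I(\varphi h_j)=
\begin{cases}
\varphi(0)\,C(p_j,b_j)&\text{if }\I=\I_\sigma,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The proposition follows from~\eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
By~\eqref{test}, the space~\eqref{section} is given by the equations $\sum_it_i\rho_\I(\varphi g_i)=0$, where $\varphi$ runs through the monomials. By Lemma~\ref{upper} it is defined over $\K$.

Conversely, let $W$ be defined over $\K$. If $W=\C^N$ we take $g_i=0$. Otherwise, after clearing denominators, $W$ is given by nontrivial equations
\[
\sum_{i=1}^N\varpi_{\sigma i}\,t_i=0,\qquad\sigma=1,\ldots,r,
\]
with $\varpi_{\sigma i}\in\Per$. By Lemmas~\ref{cube} and~\ref{bernstein} there is an integer $N_0$ such that
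\[
\pi^{N_0}\varpi_{\sigma i}=\sum_{j\in S_{\sigma i}}w_j\,C(p_j,b_j),
\]
where $w_j\in\Q$, the $S_{\sigma i}$ are disjoint finite index sets, and all $(p_j,b_j)$ are positive pairs in the same number of variables. Apply Proposition~\ref{gluing} with $S_\sigma=\bigcup_iS_{\sigma i}$, and let
\[
g_i=\sum_{\sigma=1}^r\sum_{j\in S_{\sigma i}}w_jh_j .
\]
Then $\m g_i\subseteq\ann R^f$. Moreover $\sum t_ig_i\in\ann R^f$ if and only if $\pi^{N_0}\sum_i\varpi_{\sigma i}t_i=0$ for all $\sigma$, that is, if and only if $t\in W$. Finally we multiply all entries of $f$ and all $g_i$ by a common denominator. This only multiplies $R^f$ by a nonzero constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume~(ii). Then $h\in\Ok_s$ belongs to $J$ if and only if $\rho_\I(\varphi gh)=0$ for all $\I$ and all monomials $\varphi$. Choose $d$ so that $J$ contains all monomials of degree $d$. By Lemma~\ref{upper}, the polynomials in $J$ of degree less than $d$ are the solutions of a linear system over $\K$. This proves~(i).

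Assume~(i). Choose $L$ such that $u_1^L,\ldots,u_s^L\in J$, and let $\Sigma=\{0,\ldots,L-1\}^s$. The space
\[
W=\Big\{t\in\C^\Sigma:\ \sum_{\beta\in\Sigma}t_\beta u^\beta\in J\Big\}
\]
is spanned by the monomial multiples of generators of $J$, reduced modulo $(u_1^L,\ldots,u_s^L)$. So it is defined over $\K$. Let the tuple $f^0$ and the polynomials $g_\beta$, $\beta\in\Sigma$, in $\Z[z]$ be given by Theorem~\ref{linear}, with $z_jg_\beta\in\ann R^{f^0}$ for all $j$ and $\beta$. Put
\[
f=(f^0,u_1^L,\ldots,u_s^L),\qquad g=\sum_{\beta\in\Sigma}g_\beta(z)\,u^{(L-1)\1-\beta}.
\]
By Lemma~\ref{suspension}, applied $s$ times, $hg\in\ann R^f$ if and only if, for each $\kappa\in\Sigma$, the coefficient of $u^{(L-1)\1-\kappa}$ in $hg$ belongs to $\ann R^{f^0}$. This holds for all $h$ in the ideal $(z_1,\ldots,z_n)$, so it is enough to consider $h=\sum h_\beta u^\beta\in\Ok_s$. The coefficient in question is then
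\[
\sum_{\beta:\ \beta+\kappa\in\Sigma}h_\beta\,g_{\beta+\kappa}.
\]
By the choice of $W$, it belongs to $\ann R^{f^0}$ precisely when $u^\kappa h\in J$. This holds for all $\kappa\in\Sigma$ if and only if $h\in J$. Hence $\ann(gR^f)=(J,z_1,\ldots,z_n)$.
\end{proof}

\begin{remark}
If $q=1$ in Proposition~\ref{gluing}, then $f$ consists of monomials. Thus, by~\eqref{values} and Lemmas~\ref{upper},~\ref{cube} and~\ref{bernstein}, the constants~\eqref{euler} of monomial tuples span $\Per[1/\pi]$ over $\Q[1/\pi]$, provided that rational coefficients and repeated monomials are allowed.
\end{remark}

\begin{remark}
All steps after Lemma~\ref{cube} are effective. From $P$ and $Q$ as in~\eqref{rational} they produce $f$ and $g$ such that $gR^f=0$ if and only if $\int_{[0,1]^k}Q/P\,dt=0$. So an algorithm for membership in $\ann R^f$ would decide whether a period given in this form vanishes. This is a version of the equality problem for periods posed in~\cite{KZ}. The number of variables in our construction grows with $k$, and we have not determined which periods occur in a fixed dimension.
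\end{remark}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\begin{thebibliography}{99}

\bibitem{A}\listing{M.\ Andersson}
{Residue currents and ideals of holomorphic functions}
{Bull.\ Sci.\ Math.\ {\bf 128} (2004), 481--512}

\bibitem{AW}\listing{M.\ Andersson \& E.\ Wulcan}
{Residue currents with prescribed annihilator ideals}
{Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ {\bf 40} (2007), 985--1007}

\bibitem{AM}\listing{M.\ Artin \& B.\ Mazur}
{On periodic points}
{Ann.\ of Math.\ {\bf 81} (1965), 82--99}

\bibitem{Ay}\listing{J.\ Ayoub}
{Periods and the conjectures of Grothendieck and Kontsevich-Zagier}
{Eur.\ Math.\ Soc.\ Newsl.\ {\bf 91} (2014), 12--18}

\bibitem{BB}\listing{P.\ Belkale \& P.\ Brosnan}
{Periods and Igusa local zeta functions}
{Int.\ Math.\ Res.\ Not.\ (2003), no.\ 49, 2655--2670}

\bibitem{BS}\listing{J.\ Brian\c con \& H.\ Skoda}
{Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\C^n$}
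{C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ A {\bf 278} (1974), 949--951}

\bibitem{DNS}\listing{J.\ Denef \& J.\ Nicaise \& P.\ Sargos}
{Oscillating integrals and Newton polyhedra}
{J.\ Anal.\ Math.\ {\bf 95} (2005), 147--172}

\bibitem{DS}\listing{A.\ Dickenstein \& C.\ Sessa}
{Canonical representatives in moderate cohomology}
{Invent.\ Math.\ {\bf 80} (1985), 417--434}

\bibitem{GKZ}\listing{I.\ M.\ Gelfand \& M.\ M.\ Kapranov \& A.\ V.\ Zelevinsky}
{Generalized Euler integrals and $A$-hypergeometric functions}
{Adv.\ Math.\ {\bf 84} (1990), 255--271}

\bibitem{HM}\listing{A.\ Huber \& S.\ M\"uller-Stach}
{Periods and Nori motives}
{Ergeb.\ Math.\ Grenzgeb.\ (3) {\bf 65}, Springer, Cham, 2017}

\bibitem{JW}\listing{M.\ Jonsson \& E.\ Wulcan}
{On Bochner-Martinelli residue currents and their annihilator ideals}
{Ann.\ Inst.\ Fourier {\bf 59} (2009), 2119--2142}

\bibitem{KZ}\listing{M.\ Kontsevich \& D.\ Zagier}
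{Periods}
{Mathematics unlimited -- 2001 and beyond, Springer, Berlin, 2001, 771--808}

\bibitem{M}\listing{J.\ S.\ Milne}
{\'Etale cohomology}
{Princeton University Press, Princeton, 1980}

\bibitem{NP}\listing{L.\ Nilsson \& M.\ Passare}
{Mellin transforms of multivariate rational functions}
{J.\ Geom.\ Anal.\ {\bf 23} (2013), 24--46}

\bibitem{P}\listing{M.\ Passare}
{Residues, currents, and their relation to ideals of holomorphic functions}
{Math.\ Scand.\ {\bf 62} (1988), 75--152}

\bibitem{PTY}\listing{M.\ Passare \& A.\ Tsikh \& A.\ Yger}
{Residue currents of the Bochner-Martinelli type}
{Publ.\ Mat.\ {\bf 44} (2000), 85--117}

\bibitem{S}\listing{M.\ J.\ Saia}
{The integral closure of ideals and the Newton filtration}
{J.\ Algebraic Geom.\ {\bf 5} (1996), 1--11}

\bibitem{V}\listing{A.\ N.\ Varchenko}
{Newton polyhedra and estimation of oscillating integrals}
{Funct.\ Anal.\ Appl.\ {\bf 10} (1976), 175--196}

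\bibitem{W}\listing{E.\ Wulcan}
{Residue currents of monomial ideals}
{Indiana Univ.\ Math.\ J.\ {\bf 56} (2007), 365--388}

\end{thebibliography}
\end{document}
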